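\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Globally stable Patankar-type deferred correction schemes for nonlinear reaction networks, with accuracy and cost independent of the rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Modified Patankar schemes keep concentrations positive and conserve the total mass for every time step. In nonlinear chemical kinetics, however, they lose the other conservation laws, their stability theory is local, and their error constants grow with the stiffness.

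We construct linearly implicit Deferred Correction (DeC) schemes of arbitrary order that overcome these three difficulties for every complex balanced mass-action network. For all step sizes they are positive, conserve all stoichiometric invariants and dissipate the free energy. They converge to the correct equilibrium from every positive initial state. We prove an error bound of full order that is independent of the reaction rates and of the final time, with no assumption on the number or the separation of the time scales. If the concentrations and a balanced equilibrium lie between $\delta$ and $1/\delta$, the solution at any time is obtained with error $\eta$ in a number of operations polynomial in $1/\delta$ and $\log(1/\eta)$, however stiff the network is.
\end{abstract}

\section{Introduction}

Chemical and biological kinetics lead to production--destruction systems (PDS) of ordinary differential equations whose rate constants may differ by many orders of magnitude. Their solutions are positive and conserve the amount of each chemical element. In a closed system they also dissipate a free energy. A time integrator should respect these laws and stay accurate when the step is much longer than the fastest time scales.

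Unconditionally positive Runge--Kutta and multistep methods have at most order one \cite{BC}. Modified Patankar schemes \cite{BDM,KM} avoid this barrier through solution-dependent weights, and \"Offner and Torlo \cite{OT} reached arbitrary order by inserting such weights into the DeC procedure. For nonlinear networks, three difficulties remain.

The first concerns conservation. Modified Patankar schemes conserve the total mass but, in general, no second invariant; see Example \ref{ex:mpe} and the discussion in \cite{BIM}. The schemes of \cite{BBKS,GeCo} keep all linear invariants by damping an explicit step, which is not suited to stiff problems. The second concerns stability. The existing theory is local and deals mostly with linear systems \cite{IKM,IKMnl,IO}, and unwanted oscillations are documented in \cite{TOR}. Free-energy dissipation has been obtained with nonlinearly implicit schemes of low order \cite{LWW} and by relaxation \cite{IRS}. The third concerns accuracy. The error constants for Patankar schemes depend on the Lipschitz constant of the right-hand side. The classical stiff theory does not fill this gap. B-convergence \cite{FSU} needs a moderate one-sided Lipschitz constant, which mass-action kinetics lacks, and singular perturbation theory \cite{HLR} assumes a given splitting into fast and slow scales.

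In this paper we resolve all three for \textbf{complex balanced} networks \cite{HJ}. This class contains all detailed balanced systems, which model closed isothermal chemistry. The scheme of order $p$ solves $\max(p,2)$ linear systems per step, all with the same matrix, and has the following properties.
\begin{itemize}
\item For every step size it is positive, conserves all stoichiometric invariants and dissipates the free energy (Theorem \ref{th:structure}).
\item For every positive initial state and every constant step size, it converges exponentially to the equilibrium of the exact solution (Theorem \ref{th:stability}).
\item On an explicit mesh with at most $N$ steps, the error on $[0,T]$ is at most $C_pN^{-p}$. The constant depends \textbf{neither on the reaction rates nor on $T$}, but only on $p$, the stoichiometry, and positive upper and lower bounds for the initial state and a balanced equilibrium (Theorem \ref{th:convergence} and Corollary \ref{cor:meshes}).
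\item If $p$ grows with the number of requested digits, the total work is polynomial in that number, again independently of the rates and of $T$ (Corollary \ref{cor:work}).
\end{itemize}
The accuracy results rest on an analytic regularity estimate for the exact solution that is uniform in the rates (Theorem \ref{th:regularity}). To our knowledge, no published error bound of this kind exists for general nonlinear networks, even for the Radau IIA methods on which our scheme is built.

Several ingredients come from elsewhere. The invariant polytope of Section \ref{sec:trap} is the construction of the recent proof of the persistence conjecture \cite{OpenAI}, which followed the invariant-region approach of Craciun \cite{Craciun}; see also \cite{LNWH,PDZ}. We claim no novelty for it, and only adapt it to time steps. Partial equilibria of fast reactions are a standard tool for fast--slow limits \cite{MPS}. Testing a high-order candidate and keeping a robust step in reserve is the idea of \cite{CDL}. Our meshes are related to layer-adapted meshes \cite{Linss} and to $hp$ time stepping \cite{SS}.

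Section \ref{sec:PDS} describes the systems. Section \ref{sec:exact} contains the estimates for the exact solution, and Section \ref{sec:DeC} sets up the DeC procedure. In Section \ref{sec:scheme} we define the scheme and prove its properties. Section \ref{sec:examples} discusses the scope of the results, and Section \ref{sec:summary} lists open questions.

\section{Production--Destruction Systems and Reaction Networks}\label{sec:PDS}

Let $c\in\R^I_{>0}$ be the vector of concentrations. Let $\Y\subset\mathbb N_0^I$ be a finite set of complexes, connected by reactions $y\to y'$ with rate constants $k_{yy'}>0$. The law of mass action gives
\begin{equation}\label{eq:ode}
c'=f(c):=\sum_{y\to y'}k_{yy'}\,c^y\,(y'-y),\qquad c(0)=c^0>0,
\end{equation}
where $c^y=\prod_i c_i^{y_i}$. Products, quotients, logarithms and inequalities of vectors are taken componentwise. Let $S$ be the span of the reaction vectors $y'-y$. For each $n\perp S$, the quantity $n\cdot c$ is a \textbf{stoichiometric invariant}.

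\begin{ex}\label{ex:mpe}
The network $X_1+X_2\rightleftharpoons2X_3$ with unit rate constants is a conservative PDS. Each of $X_1$ and $X_2$ is turned into $X_3$ at the rate $c_1c_2$, and is recovered at the rate $c_3^2$. Both $c_1+c_2+c_3$ and $c_1-c_2$ are invariants. A modified Patankar--Euler step \cite{BDM} of size $h$ from $c$ to $\hat c$ gives
\[
\hat c_1-\hat c_2=c_1-c_2+h(c_1\hat c_2-c_2\hat c_1).
\]
Suppose that $c_1\ne c_2$ and that the step conserves $c_1-c_2$. Then $\hat c_1/c_1=\hat c_2/c_2=1$, so $\hat c=c$ and $c$ is an equilibrium. Every other step with $c_1\ne c_2$ violates the second conservation law.
\end{ex}

\begin{definition}
The system \eqref{eq:ode} is \textbf{complex balanced} if there is $c^*>0$ such that
\[
\sum_{y':\,y\to y'}k_{yy'}(c^*)^y=\sum_{y':\,y'\to y}k_{y'y}(c^*)^{y'}\qquad\text{for all }y\in\Y .
\]
The \textbf{relative free energy} is $F(c\,|\,\bar c)=\sum_i\big(c_i\log(c_i/\bar c_i)-c_i+\bar c_i\big)$. We write $F(c)=F(c\,|\,c^*)$ and $u=u(c)=\nabla F(c)=\log(c/c^*)$.
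\end{definition}

From now on the system is complex balanced. The fluxes $k_{yy'}(c^*)^y$ then form a circulation on the reaction graph. By repeatedly subtracting the largest possible flux around a directed cycle, we write this circulation as a sum of $R\le|\Y|^2$ simple cycles with weights
\[
\kappa_1\ge\kappa_2\ge\dots\ge\kappa_R>0 .
\]
Under detailed balance, one can take the pairs of opposite reactions as the cycles. For the cycle $\gamma$ given by $y_1\to\dots\to y_\ell\to y_{\ell+1}=y_1$, put $\nu_j=y_{j+1}-y_j$. Then
\begin{equation}\label{eq:cycles}
f(c)=\sum_{\gamma=1}^R\kappa_\gamma g_\gamma(u),\qquad g_\gamma(u)=\sum_{j=1}^\ell e^{y_j\cdot u}\nu_j .
\end{equation}
Let $S_\gamma$ be the span of the $\nu_j$, and let $P_\gamma$ be the orthogonal projector onto $S_\gamma$. We call the $\kappa_\gamma$ the \textbf{rates}. They are arbitrary positive numbers, and they carry the stiffness of the problem.

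\paragraph{Constants.}
For $0<\delta\le1/2$, let $\Omega_\delta=[\delta,1/\delta]^I$. Estimates are stated for $c^*$ and the concentrations in $\Omega_\delta$. We use two kinds of constants, both at least $1$:
\[
C\le\delta^{-\beta},\qquad Q\le(p/\delta)^{\beta}.
\]
Here $p$ is the order of the scheme, and the exponent $\beta$ depends only on $I$ and $\Y$. The constants may change from line to line. They never depend on the rates, the time or the step sizes, and $C$ does not depend on $p$. The symbols $\lesssim$, $\approx$ and $O(\cdot)$ hide constants of type $C$. A hypothesis of the form ``$\le1/Q$'' refers to a sufficiently large constant of type $Q$.

On $\Omega_\delta$ we have $F(c\,|\,\bar c)\approx|c-\bar c|^2$. Only finitely many cycles can be formed from $\Y$. Hence, for every set $\mathcal G$ of cycles, the projector $P_W$ onto $W=\sum_{\gamma\in\mathcal G}S_\gamma$ satisfies
\begin{equation}\label{eq:angle}
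|P_Wv|\lesssim\sum_{\gamma\in\mathcal G}|P_\gamma v| .
\end{equation}

For a pair of opposite reactions, the next lemma is the familiar formula with the logarithmic mean \cite{Mielke}.

\begin{lemma}\label{lem:B}
There are smooth matrix functions $B_\gamma=P_\gamma B_\gamma P_\gamma$ such that $g_\gamma(u)=-B_\gamma(u)u$ and, for $c,c^*\in\Omega_\delta$,
\[
\ip v{B_\gamma(u)v}\gtrsim|P_\gamma v|^2,\qquad\|\partial_u^kB_\gamma(u)\|\le C^{k+1}\quad(k\ge0).
\]
In particular, $|g_\gamma(u)|\approx|P_\gamma u|$ and $-\ip u{g_\gamma(u)}\approx|P_\gamma u|^2$.
\end{lemma}
\begin{proof}
Put $s_j=y_j\cdot u$ and $a_j=y_j-y_1$, and let $\exp[\,\cdot\,]$ denote divided differences of the exponential. Define
\[
B_\gamma(u)=\sum_{j=1}^\ell\Big(\exp[s_j,s_j,s_{j+1}]\,\nu_j\nu_j^T+\exp[s_1,s_j,s_{j+1}]\,(a_j\nu_j^T-\nu_ja_j^T)\Big).
\]
By the recursion for divided differences, the $j$-th term maps $u$ to
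\[
-e^{s_j}\nu_j+\exp[s_1,s_{j+1}]\,a_{j+1}-\exp[s_1,s_j]\,a_j .
\]
The last two parts telescope, so $B_\gamma(u)u=-g_\gamma(u)$. The vectors $a_j$ and $\nu_j$ lie in $S_\gamma$, and the second matrix in each term is skew-symmetric. By the Hermite--Genocchi formula, each coefficient is one half of an average of $e^{y\cdot u}$ over points $y$ in the convex hull of $\Y$. This gives both bounds.
\end{proof}

With $A(u)=\sum_\gamma\kappa_\gamma B_\gamma(u)$ and $D=\diag(c)$, the system \eqref{eq:ode} becomes
\begin{equation}\label{eq:onsager}
c'=Du'=-A(u)u .
\end{equation}

\section{Estimates for the Exact Solution}\label{sec:exact}

\subsection{An invariant set for all rates}\label{sec:trap}

We first show that $\delta$ can be chosen independently of the rates. The tool is the following lemma, which comes from \cite{OpenAI}. A version of it also appears in \cite[Section 8]{PDZ}. For completeness, Appendix \ref{app:affine} proves the form that we need.

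\begin{lemma}\label{lem:affine}
Let $E:\R^I\to(0,\infty)$ be any function. There is a finite family of affine functions $x\mapsto r\cdot x+\alpha(\varrho)$, with slopes $r$ independent of $\varrho$, that has the following property for all sufficiently small $\varrho>0$. If $q\in[-1,1]^I$ and a member with slope $r$ is minimal at $x=(\varrho^{q_1},\dots,\varrho^{q_I})$, then $|r-q|_\infty<E(r)$.
\end{lemma}

\begin{lemma}\label{lem:trap}
For each $\delta_0\in(0,1/2]$ there are $\delta>0$ and a compact set $\K$ with $\Omega_{\delta_0}\subset\K\subset\Omega_\delta$. They depend only on $\Y$ and $\delta_0$, and the following holds for all rates and all $c^*\in\Omega_{\delta_0}$.
\begin{enumerate}
\item[(a)] Solutions of \eqref{eq:ode} that start in $\K$ stay in $\K$.
\item[(b)] If $c\in\K$, $c/2\le\hat c\le2c$ and
\begin{equation}\label{eq:admissible}
\hat c-c=\sum_\gamma\alpha_\gamma\sum_j\omega_{y_j}e^{y_j\cdot u(c)}\nu_j\qquad\text{with }\alpha_\gamma\ge0\text{ and }\tfrac12\le\omega_y\le2,
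\end{equation}
then $\hat c\in\K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $E(0)=1/2$. For $r\ne0$, choose $E(r)\le|r|_\infty/2$ so small that $E(r)|y'-y|_1\le|r\cdot(y'-y)|/2$ whenever $y,y'\in\Y$ and $r\cdot y\ne r\cdot y'$. Let $\Psi$ be the minimum of the family in Lemma \ref{lem:affine}, with $\varrho\le1/4$ small.

A member with slope $r\neq0$ can be minimal only where $|q|_\infty>|r|_\infty/2$. For small $\varrho$, therefore, only members with slope zero are minimal on $\Omega_{\delta_0}$. Let $\alpha_0$ be the least of these constant members. Then $\Psi\le\alpha_0$ everywhere, and we set
\[
\K=\{x\in\Omega_\varrho:\Psi(x)=\alpha_0\}.
\]
Since $E(0)=1/2$, we have $\Omega_{\delta_0}\subset\K\subset\Omega_{\sqrt\varrho}$.

Let a member with slope $r$ be minimal at $x=\varrho^q\in\Omega_\varrho$, and let $x/2\le c\le2x$. If $r\cdot y<r\cdot y'$, then $q\cdot(y'-y)\ge r\cdot(y'-y)/2$. This number is bounded below by a positive constant, because the family is finite. For small $\varrho$ it follows that
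\[
e^{(y'-y)\cdot u(c)}\le(2/\delta_0)^{|y'-y|_1}\varrho^{\,q\cdot(y'-y)}\le\tfrac14 .
\]
Now fix a cycle, and put $s_j=r\cdot y_j$ and $W_j=\omega_{y_j}e^{y_j\cdot u(c)}$. We have shown that $s_j<s_l$ implies $W_j\ge W_l$. A cycle crosses almost every level $s$ equally often in both directions, so
\begin{equation}\label{eq:inward}
r\cdot\sum_jW_j\nu_j=\int_\R\Big(\sum_{j:\,s_j<s<s_{j+1}}W_j-\sum_{j:\,s_{j+1}<s<s_j}W_j\Big)ds\ge0 .
\end{equation}

For (a), take $x=c(t)$ and $\omega_y=1$. By \eqref{eq:inward}, the Lipschitz function $\Psi(c(t))$ is nondecreasing while $c(t)\in\Omega_\varrho$. Since $\K$ lies in the interior of $\Omega_\varrho$, the solution cannot leave $\K$. For (b), take $x=\hat c$, which lies in $\Omega_\varrho$. By \eqref{eq:inward}, the member that is minimal at $\hat c$ is no larger at $c$ than at $\hat c$. Hence $\Psi(\hat c)\ge\Psi(c)=\alpha_0$.
\end{proof}

\subsection{Regularity independent of the rates}

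In this subsection we assume that $c^*\in\Omega_\delta$ and that $c(t)\in\Omega_\delta$ for $0\le t\le T$. Define
\[
\psi_\kappa(t)=\frac\kappa{(1+\kappa t)^2},\qquad J(t)=\sum_\gamma\psi_{\kappa_\gamma}(t),\qquad\lambda(t)=t+\frac1{\kappa_1}.
\]
Each $\psi_\kappa$ is decreasing, has integral one over $(0,\infty)$, and satisfies $\psi_\kappa(t/2)\le4\psi_\kappa(t)$. Splitting the convolution integral at $t/2$ gives the last of the following relations:
\begin{equation}\label{eq:J}
\int_0^\infty J\,dt=R,\qquad\lambda J\le R,\qquad\psi_\kappa*\psi_{\kappa'}\le4(\psi_\kappa+\psi_{\kappa'}).
\end{equation}

The next lemma is the key estimate. It uses one Lyapunov function for each group of fastest cycles. These functions satisfy a triangular system of inequalities, which is why no gap between the rates is needed.

\begin{lemma}\label{lem:hierarchy}
Let $\Phi(t,\zeta)$ be of class $C^2$ on $[0,T]\times\R^I$, with $\nabla^2_\zeta\Phi\approx\mathrm{Id}$ and $|\partial_t\nabla_\zeta\Phi|\lesssim J(t)|\zeta|$. Let $z(t)$ and $v(t)=\nabla_\zeta\Phi(t,z(t))$ satisfy
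\[
z'=-A(u(t))v+r,\qquad|z|+|v|\le V,\qquad|r|\le VJ ,
\]
for a number $V\geq0$. Then $\sum_\gamma\kappa_\gamma|P_\gamma v|\lesssim VJ$.
\end{lemma}
\begin{proof}
Let $W_l=S_1+\dots+S_l$, and let $\pi_l(t)$ minimize $\Phi(t,\cdot)$ over $z(t)+W_l$. By the implicit function theorem, $\pi_l$ is $C^1$. Put
\[
\rho_l=\big(\Phi(t,z)-\Phi(t,\pi_l)\big)^{1/2},\qquad n_l=\nabla_\zeta\Phi(t,\pi_l)\perp W_l .
\]
We have $|z-\pi_l|^2\lesssim\ip{v-n_l}{z-\pi_l}=\ip{P_{W_l}v}{z-\pi_l}$ and $|P_{W_l}v|\le|v-n_l|\lesssim|z-\pi_l|$. Therefore
\[
\rho_l\approx|z-\pi_l|\approx|P_{W_l}v|\approx|v-n_l| .
\]
In particular, $\rho_l+|\pi_l|\lesssim V$. Since $z'-\pi_l'\in W_l$,
\[
(\rho_l^2)'=\ip{v-n_l}{z'}+\partial_t\Phi(t,z)-\partial_t\Phi(t,\pi_l)=-\sum_\gamma\kappa_\gamma\ip{v-n_l}{B_\gamma v}+O(VJ\rho_l).
\]
For $\gamma\le l$ we have $\ip{n_l}{B_\gamma v}=0$. By Lemma \ref{lem:B} and \eqref{eq:angle}, these terms together contribute at most $-\kappa_l\rho_l^2/C$. A term with $\gamma>l$ is bounded by $C\rho_l\kappa_\gamma\rho_\gamma$. Hence
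\[
(\rho_l^2)'\le-\frac{\kappa_l}C\rho_l^2+C\rho_l\Big(\sum_{\gamma>l}\kappa_\gamma\rho_\gamma+VJ\Big).
\]
We integrate this inequality and use $\kappa e^{-\kappa t/C}\lesssim\psi_\kappa(t)$, which gives
\[
\kappa_l\rho_l\lesssim V\psi_{\kappa_l}+\psi_{\kappa_l}*\Big(\sum_{\gamma>l}\kappa_\gamma\rho_\gamma+VJ\Big).
\]
By \eqref{eq:J}, induction from $l=R$ down to $l=1$ yields $\kappa_l\rho_l\lesssim VJ$. Finally, $|P_lv|\lesssim\rho_l$.
\end{proof}

\begin{theorem}[Regularity]\label{th:regularity}
For $0\le t\le T$ and all $m\ge0$,
\begin{equation}\label{eq:regularity}
\sum_\gamma\kappa_\gamma|P_\gamma u(t)|\lesssim J(t),\qquad\lambda(t)^m\,|c^{(m+1)}(t)|\le C^{m+1}m!\,J(t),
\end{equation}
with $C$ independent of $m$. In particular, $\int_0^T|c'|\,dt\lesssim1$.
\end{theorem}
\begin{proof}
Let $V_m$ be the least number such that, on $[0,T]$,
\[
\lambda^m\Big(\sum_\gamma\kappa_\gamma|P_\gamma u^{(m)}|+|u^{(m+1)}|\Big)\le V_mJ .
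\]
Extend each summand of $F$ outside $[\delta,1/\delta]$ by its quadratic Taylor polynomial at the nearer endpoint. We apply Lemma \ref{lem:hierarchy} to this extension, with $z=c$, $v=u$ and $r=0$. Together with \eqref{eq:onsager}, it gives $V_0\le C_0$ for a constant $C_0$ of type $C$. In particular, $|c'|\lesssim J$.

Let $m\ge1$. By \eqref{eq:J}, $\lambda^i|u^{(i)}|\le RV_{i-1}$ for $i\geq1$. Write $D^{(i)}$ and $B_\gamma^{(i)}$ for time derivatives along the solution. Lemma \ref{lem:B} and Fa\`a di Bruno's formula give $\lambda^i(\|D^{(i)}\|+\|B_\gamma^{(i)}\|)\le G_i$, where the $G_i$ are defined by the formal power series
\[
\sum_{i\ge1}G_i\frac{x^i}{i!}=C\Big(\exp\Big(C\sum_{i\ge1}V_{i-1}\frac{x^i}{i!}\Big)-1\Big).
\]
Note that $G_i$ involves only $V_0,\dots,V_{i-1}$. We differentiate \eqref{eq:onsager} $m$ times and put $v=\lambda^mu^{(m)}$:
\begin{equation}\label{eq:diff}
\lambda^mDu^{(m+1)}=-Av-\tilde r,\qquad\tilde r=\lambda^m\sum_{i=1}^m\binom mi\big(D^{(i)}u^{(m+1-i)}+A^{(i)}u^{(m-i)}\big).
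\end{equation}
Since $B_\gamma^{(i)}=B_\gamma^{(i)}P_\gamma$, we have $|\tilde r|\le\sum_{i=1}^m\binom miG_iV_{m-i}J$. The function $z=Dv$ satisfies
\[
z'=-Av+D'v+m\lambda^{m-1}Du^{(m)}-\tilde r,\qquad|z|+|v|\lesssim V_{m-1}.
\]
We may apply Lemma \ref{lem:hierarchy} with $\Phi=\frac12\ip\zeta{D(t)^{-1}\zeta}$, because $|c'|\lesssim J$. It bounds $\sum_\gamma\kappa_\gamma|P_\gamma v|$, and then \eqref{eq:diff} bounds $u^{(m+1)}$. The result is
\[
V_m\le C\Big(mV_{m-1}+\sum_{i=1}^m\binom miG_iV_{m-i}\Big).
\]
For $x>0$, the sums $\Sigma_m=\sum_{k\le m}V_kx^k/k!$ therefore satisfy
\[
\Sigma_m\le C_0+Cx\Sigma_{m-1}+C\big(e^{Cx\Sigma_{m-1}}-1\big)\Sigma_{m-1}.
\]
If $1/x$ is a large enough constant of type $C$, induction gives $\Sigma_m\le2C_0$ for all $m$. Thus $V_m+G_m\le C^{m+1}m!$. Leibniz's rule applied to $c'=Du'$ completes the proof.
\end{proof}

By Lemma \ref{lem:trap}, the theorem holds for all $T$ with one value of $\delta$. Hence $c(t)$ tends to a limit $c^\infty\in\Omega_\delta\cap(c^0+S)$ with $u(c^\infty)\perp S$. This is the equilibrium that a scheme has to find.

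\section{Deferred Correction Methods}\label{sec:DeC}

We use the DeC procedure \cite{DGR} in Abgrall's form with two operators \cite{Abgrall}. The subtimesteps are the right Radau nodes $0<\tau_1<\dots<\tau_p=1$. These are the zeros of $\mathrm P_p(2\tau-1)-\mathrm P_{p-1}(2\tau-1)$, where $\mathrm P_k$ is the Legendre polynomial. The quadrature weights $b_m>0$ integrate polynomials of degree $2p-2$ exactly.

Let $\ell_m$ be the Lagrange polynomials for these nodes. Given values $Z_1,\dots,Z_p$, let $Z(\tau)=\sum_rZ_r\,\tau\ell_r(\tau)/\tau_r$ be their interpolant with $Z(0)=0$. We define
\[
(wZ)_m=\sum_rw_{mr}Z_r:=Z'(\tau_m),\qquad\widetilde Z=\sum_r\ell_r(0)Z_r .
\]
The following properties are classical \cite{HW}. We prove them in order to record the dependence on $p$.

\begin{lemma}\label{lem:radau}
We have $b_m\ge p^{-2}$, $\tau_m\ge(2p^2)^{-1}$ and $|\ell_m(0)|+|w_{mr}|\le Q$. For real $Z_1,\dots,Z_p$,
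\begin{equation}\label{eq:radau}
\sum_mb_m(wZ)_m=Z_p,\qquad\sum_mb_mZ_m(wZ)_m=\frac{Z_p^2+\widetilde Z^2}2,\qquad\sum_m\frac{b_m}{\tau_m}Z_m(wZ)_m\ge\frac{\sum_mZ_m^2}{2p^2}.
\end{equation}
Moreover, $h\sum_mb_mJ(t+\tau_mh)\le\int_t^{t+h}J$ for $t\ge0$ and $h>0$.
\end{lemma}
\begin{proof}
A Legendre expansion gives $\max_{[0,1]}|q|\le p\|q\|_{L^2(0,1)}$ for polynomials $q$ of degree less than $p$. Since $\|\ell_m\|_{L^2}^2=b_m$, it follows that $b_m\ge p^{-2}$ and $|\ell_m|\le p$. Markov's inequality reads $\max|q'|\le2p^2\max|q|$ for degree at most $p$. The node polynomial attains its maximal modulus $2$ at $\tau=0$, so $\tau_1\ge(2p^2)^{-1}$. The same inequality then bounds $w_{mr}$.

The first identity in \eqref{eq:radau} is the exactness of the quadrature. For the second, let $q=\sum_rZ_r\ell_r$. By exactness, the sum equals $\int qZ'=Z_p^2-\int q'Z=Z_p^2-\int q'q$. For the third, write $Z(\tau)=\tau y(\tau)$. The sum equals $\int(y^2+\tau yy')\ge\frac12\int y^2=\frac12\sum_mb_mZ_m^2/\tau_m^2$.

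Finally, all odd derivatives of $J$ are negative. Hence $J(t+\tau h)$ lies above its Hermite interpolant with double nodes $\tau_1,\dots,\tau_{p-1}$ and the simple node $1$. The quadrature integrates this interpolant exactly.
\end{proof}

Consider a step of size $h$ from the state $c$. For increments $Z=(Z_1,\dots,Z_p)\in(\R^I)^p$, define
\[
\LL^2(Z)_m=(wZ)_m-hf(c+Z_m),\qquad\LL^1(Z)_m=(wZ)_m-hf(c)-hf'(c)Z_m .
\]
The equation $\LL^2=0$ is the Radau IIA method, and $\LL^1$ is its linearization. With $K=\max(p,2)$, the corrections are
\begin{equation}\label{eq:DeC}
Z^{(0)}=0,\qquad\LL^1(Z^{(k)})=\LL^1(Z^{(k-1)})-\LL^2(Z^{(k-1)}),\quad k=1,\dots,K .
\end{equation}
This is the simplified Newton iteration, stopped after $K$ steps. Each correction is a linear system with the matrix $M=w\otimes\mathrm{Id}-h\,\mathrm{Id}\otimes f'(c)$. Since $f$ is a polynomial, the intermediate values need not be positive.

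\section{Network Patankar Deferred Correction Scheme}\label{sec:scheme}

Let $\hat c=c+Z_p^{(K)}$ and $z_m^{(k)}=Z_m^{(k)}/c$. We multiply the last correction by $b_m$ and sum over $m$. By \eqref{eq:radau},
\begin{equation}\label{eq:weights}
\hat c=c+h\sum_{y\to y'}\omega_y\,k_{yy'}c^y(y'-y),\qquad\omega_y=\sum_mb_m\Big(\big(\one+z_m^{(K-1)}\big)^y+y\cdot\big(z_m^{(K)}-z_m^{(K-1)}\big)\Big),
\end{equation}
where $\one=(1,\dots,1)$. So $\hat c$ is an Euler step with Patankar-type weights. The weights are attached to complexes rather than to single constituents, and this is why all invariants are kept.

We also need a step that is always safe. For $g_\gamma=g_\gamma(u(c))\ne0$, define
\[
\theta_\gamma=\frac{h\kappa_\gamma}{1+h\kappa_\gamma\Lambda_\gamma},\qquad\Lambda_\gamma=2R\left(|g_\gamma/c|_\infty+\frac{\ip{g_\gamma}{D^{-1}g_\gamma}}{-\ip u{g_\gamma}}\right),
\]
and put $\theta_\gamma=0$ if $g_\gamma=0$. This is Patankar's denominator, applied to each cycle separately. Finally, let
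\[
\sigma=\sum_\gamma\theta_\gamma|g_\gamma/c|_\infty,\qquad\D=-\sum_\gamma\theta_\gamma\ip u{g_\gamma}.
\]
The \textbf{network Patankar Deferred Correction (nPDeC)} scheme reads as follows.

\medskip
\centerline{\textbf{nPDeC Algorithm}}
\begin{enumerate}
\item Given $c=c^n>0$ and $h=h_n=t_{n+1}-t_n$, compute $\hat c$ from \eqref{eq:DeC} if $M$ is invertible.
\item Accept $c^{n+1}=\hat c$ if $M$ is invertible and
\begin{equation}\label{eq:test}
\tfrac12\le\omega_y\le2\quad(y\in\Y),\qquad c/2\le\hat c\le2c,\qquad F(\hat c)\le F(c)-\sigma\D .
\end{equation}
\item Otherwise, set $c^{n+1}=c+\sum_\gamma\theta_\gamma g_\gamma$.
\end{enumerate}

Steps 2 and 3 make the structural properties easy to prove. The main work is to show that Step 3 is never used on a suitable mesh, even when $h\kappa_1$ is arbitrarily large, and that the accepted steps are then accurate.

\subsection{Conservation, positivity and dissipation}

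\begin{theorem}\label{th:structure}
For every $c^n>0$ and $h>0$, the nPDeC scheme satisfies
\[
c^n/2\le c^{n+1}\le2c^n,\qquad c^{n+1}-c^n\in S,\qquad F(c^{n+1})\le F(c^n)-\sigma\D .
\]
Its fixed points are exactly the positive equilibria of \eqref{eq:ode}, and it leaves the sets $\K$ of Lemma \ref{lem:trap} invariant.
\end{theorem}
\begin{proof}
For an accepted step, the three relations follow from \eqref{eq:weights} and \eqref{eq:test}. In Step 3, the increment $\Delta=\sum_\gamma\theta_\gamma g_\gamma$ lies in $S$. Since $\theta_\gamma\Lambda_\gamma\le1$, we have
\[
|\Delta/c|_\infty\le\sigma\le\tfrac12,\qquad\ip\Delta{D^{-1}\Delta}\le R\sum_\gamma\theta_\gamma^2\ip{g_\gamma}{D^{-1}g_\gamma}\le\tfrac12\D .
\]
The inequality $(1+x)\log(1+x)-x\le x^2$ for $x>-1$ then gives
\[
F(c+\Delta)\le F(c)+\ip u\Delta+\ip\Delta{D^{-1}\Delta}\le F(c)-\tfrac12\D\le F(c)-\sigma\D .
\]
At a fixed point, $\sigma\D=0$, so all $g_\gamma$ vanish. Conversely, $f(c)=0$ implies $\ip u{f(c)}=0$. Then all $g_\gamma$ vanish by Lemma \ref{lem:B}, and both kinds of step return $c$. Both kinds of step also have the form \eqref{eq:admissible}, so Lemma \ref{lem:trap}(b) applies.
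\end{proof}

\subsection{Analysis of one step}

Put $\hat\kappa_\gamma=\min(1,h\kappa_\gamma)$. On $\Omega_\delta$, Lemma \ref{lem:B} gives $\Lambda_\gamma\approx1$ whenever $g_\gamma\neq0$. Therefore
\begin{equation}\label{eq:sigma}
\sigma\approx\sigma_*(c):=\sum_\gamma\hat\kappa_\gamma|P_\gamma u(c)|,\qquad\D\approx\sum_\gamma\hat\kappa_\gamma|P_\gamma u(c)|^2 .
\end{equation}
The function $\sigma_*$ has a Lipschitz constant of type $C$ on $\Omega_\delta$. It is small when each cycle is either slow compared with the step or close to its own equilibrium. It takes over the role that $h\|f'\|$ plays in the nonstiff theory. We need three ingredients:
\begin{enumerate}
\item a bound for $M^{-1}$ that is uniform in the rates;
\item the convergence of the corrections when $\sigma_*$ is small;
\item a stability estimate in the relative free energy.
\end{enumerate}
The first is a variant of the Stewart--Todd bound for scaled projections \cite{Stewart,Todd}. On $(\R^I)^p$, let $\Pi_\gamma=\mathrm{Id}\otimes P_\gamma$ for $1\le\gamma\le R$, and let $\Pi_0=\mathrm{Id}$.

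\begin{lemma}\label{lem:resolvent}
For $0\le\gamma\le R$, let $G_\gamma=\Pi_\gamma G_\gamma\Pi_\gamma$ satisfy $\|G_\gamma\|\le Q$ and $\ip v{G_\gamma v}\ge|\Pi_\gamma v|^2/Q$. For arbitrary $\alpha_\gamma>0$, put $G=\sum_\gamma\alpha_\gamma G_\gamma$. Then
\[
\|\alpha_\gamma G^{-1}\Pi_\gamma\|+\|\alpha_\gamma\Pi_\gamma G^{-1}\|\le Q\qquad(0\le\gamma\le R).
\]
\end{lemma}
\begin{proof}
Relabel the terms so that $\alpha_1\ge\dots\ge\alpha_{R+1}$. Let $Gv=\alpha_m\Pi_mx$ with $|x|\le1$. Denote by $v_l$ the projection of $v$ onto the sum of the ranges of $\Pi_1,\dots,\Pi_l$.

Testing with $v$ gives $\sum_l\alpha_l|\Pi_lv|^2\le Q\alpha_m|\Pi_mv|$. Hence $|\Pi_lv|\le Q$ for $l\le m$, and $|v_m|\le Q$ by \eqref{eq:angle}. For $m\le l\le R$, we test with $v^\perp=v-v_l$. The right-hand side and the first $l$ terms vanish, so
\[
\sum_{k>l}\alpha_k|\Pi_kv^\perp|^2\le Q|v_l|\sum_{k>l}\alpha_k|\Pi_kv^\perp| .
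\]
By the Cauchy--Schwarz inequality, the left-hand side is at most $Q\alpha_{l+1}|v_l|^2$. Thus $|\Pi_{l+1}v|\le Q|v_l|$, and \eqref{eq:angle} gives $|v_{l+1}|\le Q|v_l|$. After at most $R$ such steps we reach $|v|=|v_{R+1}|\le Q$. The second bound follows by transposition.
\end{proof}

\begin{lemma}\label{lem:iteration}
Let $c,c^*\in\Omega_\delta$ and $\sigma_*=\sigma_*(c)\le1/Q$. Then $M$ is invertible, and $\LL^2$ has a zero $Z^*$ such that, for all $k$,
\[
|Z^*|+|Z^{(k)}|\le Q\sigma_*,\qquad|Z^{(k)}-Z^*|\le(Q\sigma_*)^{k+1}.
\]
\end{lemma}
\begin{proof}
Let $M_0=w\otimes\mathrm{Id}+h\,\mathrm{Id}\otimes A(u)D^{-1}$ and $\hat b=\diag(b_m/\tau_m)$. Then
\[
(\hat b\otimes\mathrm{Id})\,M_0\,(\mathrm{Id}\otimes D)=(\hat bw)\otimes D+\sum_\gamma h\kappa_\gamma\,\hat b\otimes B_\gamma .
\]
By Lemmas \ref{lem:B} and \ref{lem:radau}, we can apply Lemma \ref{lem:resolvent} with $\alpha_0=1$ and $\alpha_\gamma=h\kappa_\gamma$. It bounds both $M_0^{-1}$ and $h\kappa_\gamma M_0^{-1}\Pi_\gamma$ by $Q$, so
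\begin{equation}\label{eq:M}
\|h\kappa_\gamma M_0^{-1}\Pi_\gamma\|\le Q\hat\kappa_\gamma .
\end{equation}
Differentiating $f=-A(u)u$ gives $f'(c)=-A(u)D^{-1}+\sum_\gamma\kappa_\gamma P_\gamma\,O(|P_\gamma u|)$. Hence $\|M_0^{-1}(M-M_0)\|\le Q\sigma_*\le1/2$. So $M$ is invertible and also satisfies \eqref{eq:M}.

The corrections are the iterates of the map $\mathcal N(Z)=hM^{-1}\big(f(c+Z_m)-f'(c)Z_m\big)_m$. Each $g_\gamma$ takes its values in $S_\gamma$. Therefore \eqref{eq:cycles} and \eqref{eq:M} give
\[
|\mathcal N(0)|\le Q\sigma_*,\qquad\|\mathcal N'(Z)\|\le Q|Z|\quad\text{for }|Z|\le\delta/2 .
\]
On the ball of radius $2|\mathcal N(0)|$ about the origin, $\mathcal N$ is thus a contraction with constant $Q\sigma_*\le1/2$, and it maps this ball into itself.
\end{proof}

We now compare a step with reference values $\bar c_0,\dots,\bar c_p$. With $\bar u_m=u(\bar c_m)$, define
\begin{equation}\label{eq:mud}
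\begin{gathered}
\mu=\max_m|\bar c_m-\bar c_0|+h\sum_mb_m\sum_\gamma\kappa_\gamma|P_\gamma\bar u_m|,\\
d_m=\sum_rw_{mr}(\bar c_r-\bar c_0)-hf(\bar c_m),\qquad d=\max_m|d_m| .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:step}
Let $c,c^*\in\Omega_\delta$ and $\sigma_*(c)\le1/Q$.
\begin{enumerate}
\item[(a)] If $\bar c_0,\dots,\bar c_p\in\Omega_\delta$ and $\mu\le1/Q$, then
\[
F(\hat c\,|\,\bar c_p)^{1/2}\le(1+C\mu)\,F(c\,|\,\bar c_0)^{1/2}+Q\xi,\qquad\xi:=d+(Q\mu)^{K+1}.
\]
\item[(b)] We have $F(\hat c)\le F(c)-\D/Q$, and the step is accepted.
\end{enumerate}
\end{lemma}
It matters below that the factor in front of $\mu$ in (a) does not depend on $p$.

\begin{proof}
Let $x_0=c$ and $x_m=c+Z_m^*$, and put
\[
e_m=x_m-\bar c_m,\qquad Y_m=e_m-e_0,\qquad v_m=u(x_m)-\bar u_m,\qquad e=|e_0|,\qquad Y=\max_m|Y_m| .
\]
By Lemma \ref{lem:iteration}, $Y\le Q\sigma_*+\mu$ is small, and all states below lie in $\Omega_{\delta/2}$. The stage equations give
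\begin{equation}\label{eq:error}
(wY)_m+hA(u(x_m))v_m=r_m:=-d_m-h\big(A(u(x_m))-A(\bar u_m)\big)\bar u_m .
\end{equation}
Since $B_\gamma=B_\gamma P_\gamma$, we have $\sum_mb_m|r_m|\le d+C\mu(e+Y)$.

Consider $F(\bar c+e_m\,|\,\bar c)$ and its gradient with respect to $e_m$, which is $\log(\one+e_m/\bar c)$. Replacing $\bar c=\bar c_m$ by $\bar c_0$ changes them by $O(\mu|e_m|^2)$ and $O(\mu|e_m|)$, respectively. Taylor expansion at $e_0$ then gives, with $H=\diag(1/c)$ and $|v|_H^2=\ip v{Hv}$,
\begin{align}
v_m&=v_0+HY_m+O\big(Y^2+\mu(e+Y)\big),\label{eq:taylor1}\\
F(x_p\,|\,\bar c_p)&=F(c\,|\,\bar c_0)+\ip{v_0}{Y_p}+\tfrac12|Y_p|_H^2+O\big(Y^3+\mu(e+Y)^2\big).\label{eq:taylor2}
\end{align}
We abbreviate
\[
\Gamma=h\sum_mb_m\sum_\gamma\kappa_\gamma|P_\gamma v_m|^2,\qquad X=Y^2+\Gamma,\qquad\mathcal R=Y^3+\mu Y^2+\mu eY+d(e+Y).
\]

\emph{First test.} We multiply \eqref{eq:error} by $b_mv_m$ and sum over $m$. By \eqref{eq:taylor1} and the two identities in \eqref{eq:radau},
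\[
\sum_mb_m\ip{v_m}{(wY)_m}\ge\ip{v_0}{Y_p}+\tfrac12|Y_p|_H^2+\tfrac12|\widetilde Y|_H^2-Q\mathcal R .
\]
The terms with $A$ contribute at least $\Gamma/C$. The right-hand side contributes at most $C(e+Y)(d+\mu(e+Y))$. With \eqref{eq:taylor2} we obtain
\begin{equation}\label{eq:test1}
F(x_p\,|\,\bar c_p)-F(c\,|\,\bar c_0)+\big(|\widetilde Y|^2+\Gamma\big)/C\le C\mu e^2+Q\mathcal R .
\end{equation}

\emph{Second test.} We multiply \eqref{eq:error} by $(b_m/\tau_m)(v_m-\tilde v)$ and sum, where $\tilde v=\sum_{r=1}^p\ell_r(0)v_r$. Since $\sum_r\ell_r(0)=1$, \eqref{eq:taylor1} shows that $v_m-\tilde v$ equals $H(Y_m-\widetilde Y)$ up to $Q(Y^2+\mu(e+Y))$. By the inequality in \eqref{eq:radau}, the terms with $w$ contribute at least $Y^2/Q-Q|\widetilde Y|Y-Q\mathcal R$. The terms with $A$ are bounded by $Q\Gamma$, because $\tilde v$ involves only $v_1,\dots,v_p$. The right-hand side is bounded by $Q(\mathcal R+\mu e^2)$. Hence
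\[
Y^2\le Q\big(|\widetilde Y|^2+\Gamma+\mathcal R+\mu e^2\big).
\]
We divide this by $2CQ$ and add it to \eqref{eq:test1}. The left-hand side then controls $X/Q$, and the coefficient of $\mu e^2$ is still of type $C$. The terms $Y^3$ and $\mu Y^2$ are absorbed because $Y$ and $\mu$ are small. We treat $\mu eY$ and $dY$ by Young's inequality, and use $Q\mu^2\le\mu$. This gives
\begin{equation}\label{eq:colloc}
F(x_p\,|\,\bar c_p)+X/Q\le F(c\,|\,\bar c_0)+C\mu e^2+Q(de+d^2).
\end{equation}

\emph{Iteration error.} We have $|x_p-c|\le Y+\mu$ and $\hat\kappa_\gamma\le\min(h\kappa_\gamma,\sqrt{h\kappa_\gamma})$. Therefore
\[
\sigma_*(c)\le\sum_\gamma\hat\kappa_\gamma\big(|P_\gamma\bar u_p|+|P_\gamma v_p|\big)+C|x_p-c|\le Q\mu+QX^{1/2}.
\]
Let $\iota=|\hat c-x_p|$. Then $\iota\le(Q\sigma_*)^{K+1}$ and
\[
F(\hat c\,|\,\bar c_p)\le F(x_p\,|\,\bar c_p)+C(e+Y+\iota)\iota .
\]
If $X^{1/2}\le\mu$, then $\iota\le(Q\mu)^{K+1}\le\xi$, and we use Young's inequality on $Y\iota$. Otherwise $\sigma_*^2\le QX$. Since $K\ge2$, it follows that $\iota\le Q\sigma_*X$. As $e+Y+\iota\lesssim1$, the last term is then absorbed by $X/Q$. In both cases \eqref{eq:colloc} becomes
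\begin{equation}\label{eq:final}
F(\hat c\,|\,\bar c_p)+X/Q\le F(c\,|\,\bar c_0)+C\mu e^2+Q(\xi e+\xi^2).
\end{equation}
Since $e^2\approx F(c\,|\,\bar c_0)$, this proves (a).

For (b), take $\bar c_m=c^*$ for all $m$, so that $\mu=d=\xi=0$. Then $u(c)=v_0=v_p+O(Y)$, and \eqref{eq:sigma} gives $\D\le QX$. So \eqref{eq:final} yields $F(\hat c)\le F(c)-\D/Q$. The last test in \eqref{eq:test} holds because $\sigma\lesssim\sigma_*$ is small. The other two hold because, by Lemma \ref{lem:iteration}, $\omega_y$ and the components of $\hat c/c$ differ from $1$ by at most $Q\sigma_*$.
\end{proof}

\subsection{Global stability}

From here on, $C_p$ denotes a constant that depends only on $\Y$, $p$ and a number $\delta_0$ with $c^0,c^*\in\Omega_{\delta_0}$.

\begin{theorem}[Global stability of nPDeC]\label{th:stability}
For all rates and every sequence of steps $h_j>0$,
\[
|c^n-c^\infty|\le C_p\exp\Big(-\frac1{C_p}\sum_{j<n}\min(1,\kappa_Rh_j)\Big).
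\]
In particular, $c^n\to c^\infty$ whenever $t_n\to\infty$.
\end{theorem}
\begin{proof}
By Theorem \ref{th:structure}, all iterates lie in $\Omega_\delta\cap(c^0+S)$, with $\delta$ from Lemma \ref{lem:trap}. Every step satisfies
\[
F(c^{n+1})\le F(c^n)-\D/Q .
\]
For $\sigma_*\le1/Q$ this is Lemma \ref{lem:step}(b). Otherwise $\sigma\ge1/Q$ by \eqref{eq:sigma}, and it follows from Theorem \ref{th:structure}.

Let $c\in\Omega_\delta\cap(c^0+S)$. Since $u(c^\infty)\perp S$, we have
\[
F(c)-F(c^\infty)=F(c\,|\,c^\infty)\approx|c-c^\infty|^2\lesssim\ip{u(c)-u(c^\infty)}{c-c^\infty}=\ip{P_Su(c)}{c-c^\infty}.
\]
Thus $F(c\,|\,c^\infty)\lesssim|P_Su(c)|^2$. By \eqref{eq:angle} and \eqref{eq:sigma}, $\D\gtrsim\min(1,\kappa_Rh)F(c\,|\,c^\infty)$. So each step multiplies $F(c^n\,|\,c^\infty)$ by at most $1-\min(1,\kappa_Rh_n)/Q$.
\end{proof}

\subsection{Convergence order}

Let $0=t_0<\dots<t_N=T$ be a mesh, and assume that $c^*\in\Omega_\delta$ and $c(t)\in\Omega_\delta$ on $[0,T]$. In step $n$ we take the exact values $\bar c_m=c(t_n+\tau_mh_n)$ as reference values, with $\tau_0=0$. We write $\mu_n$, $d_n$ and $\xi_n$ for the corresponding numbers $\mu$, $d$ and $\xi$. Theorem \ref{th:regularity} and the last claim of Lemma \ref{lem:radau} give
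\begin{equation}\label{eq:mu}
\mu_n\lesssim\int_{t_n}^{t_{n+1}}J\,dt,\qquad\sum_n\mu_n\lesssim1 .
\end{equation}
The defect in \eqref{eq:mud} is the error of a differentiation formula that is exact for polynomials of degree $p$. Its definition and Taylor's formula therefore give
\begin{equation}\label{eq:defect}
d_n\le Q\mu_n,\qquad d_n\le Q\,\frac{h_n^p}{p!}\int_{t_n}^{t_{n+1}}|c^{(p+1)}|\,dt .
\end{equation}

\begin{lemma}\label{lem:accumulate}
Let $\Theta=\sum_n\xi_n$. There are constants $C_1$ of type $C$ and $Q_1$ of type $Q$ with the following property. If $Q_1\mu_n\le1$ for all $n$ and $e^{C_1}Q_1^2\,\Theta\le1$, then every step is accepted and
\[
\max_n|c^n-c(t_n)|\le e^{C_1}Q_1\Theta .
\]
\end{lemma}
\begin{proof}
Suppose that the bound holds up to index $n$. Then $|c^n-c(t_n)|\le1/Q_1$, so $c^n\in\Omega_{\delta/2}$. By \eqref{eq:mud}, $\sigma_*(c(t_{n+1}))\le Q\mu_n$. The Lipschitz continuity of $\sigma_*$ then gives $\sigma_*(c^n)\le Q\mu_n+C/Q_1$. For large $Q_1$, Lemma \ref{lem:step} applies with $\delta/2$ in place of $\delta$. The step is accepted, and $a_n=F(c^n\,|\,c(t_n))^{1/2}$ satisfies
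\[
a_{n+1}\le(1+C\mu_n)a_n+Q\xi_n .
\]
With $a_0=0$ and \eqref{eq:mu}, we get $a_{n+1}\le e^CQ\Theta$, where $C$ and $Q$ do not depend on $C_1$ and $Q_1$. This closes the induction.
\end{proof}

We measure the mesh with a bounded clock, which runs fastest near the time scales $1/\kappa_\gamma$:
\[
\varphi(t)=\sum_\gamma\frac{x_\gamma^{1/(2p)}}{1+x_\gamma^{1/(2p)}},\qquad x_\gamma=\kappa_\gamma\lambda(t),\qquad\varepsilon=\max_n\big(\varphi(t_{n+1})-\varphi(t_n)\big).
\]

\begin{theorem}[Convergence of nPDeC]\label{th:convergence}
There is an exponent $\beta$, depending only on $I$ and $\Y$, such that the following holds for all $p\ge1$, all rates, all $T$ and all meshes. If $c^*\in\Omega_\delta$ and $c(t)\in\Omega_\delta$ on $[0,T]$, then
\begin{equation}\label{eq:main}
\max_n|c^n-c(t_n)|\le\exp(\delta^{-\beta})\,\big((p/\delta)^\beta\varepsilon\big)^p ,
\end{equation}
provided that the right-hand side is at most $1$. In this case every step is accepted.
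\end{theorem}
\begin{proof}
Put $\vartheta=1/(2p)$ and
\[
\chi=\lambda\varphi'=\vartheta\sum_\gamma\frac{x_\gamma^\vartheta}{(1+x_\gamma^\vartheta)^2}.
\]
The function $x/(1+x)^2$ decreases with $|\log x|$, and $1+x_\gamma\le2(1+\kappa_\gamma t)$. Hence
\begin{equation}\label{eq:clock}
\lambda J\le4\sum_\gamma\frac{x_\gamma}{(1+x_\gamma)^2}\le8p\,\chi .
\end{equation}
With \eqref{eq:mu}, this gives $\mu_n\le Q\varepsilon$. If $Q\varepsilon\le1$, then \eqref{eq:mu} also gives $\sum_n(Q\mu_n)^{K+1}\le(Q\varepsilon)^p$.

Next we bound the defects. Let $m_n=\min(1,h_n/\lambda(t_n))$. In the variable $\log\lambda$, the $n$-th step has length at least $m_n/2$, and $|d\log\chi/d\log\lambda|\le1$. Every point $t$ of the step therefore lies in a subinterval of length $m_n/2$, in this variable, on which $\chi\ge\chi(t)/2$. Since $d\varphi=\chi\,d\log\lambda$,
\[
m_n\,\chi(t)\le4\varepsilon\qquad(t_n\le t\le t_{n+1}).
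\]
We use the first bound in \eqref{eq:defect} if $m_n=1$, and the second bound together with \eqref{eq:regularity} otherwise. This gives
\[
d_n\le Q(Cm_n)^p\int_{t_n}^{t_{n+1}}J\,dt\le(Q\varepsilon)^p\int_{t_n}^{t_{n+1}}\chi^{-p}J\,dt .
\]
For each $\gamma$ we have $\chi^{-p}\le(8p)^p\max(x_\gamma,1/x_\gamma)^{1/2}$. By the first inequality in \eqref{eq:clock},
\[
\int_0^\infty\chi^{-p}J\,dt\le4R\,(8p)^p\int_0^\infty\frac{\max(x,1/x)^{1/2}}{(1+x)^2}\,dx\le Q^p .
\]
Altogether, there is a constant $Q_2$ such that $\mu_n\le Q_2\varepsilon$ and $\Theta\le(Q_2\varepsilon)^p$ whenever $Q_2\varepsilon\le1$. Choose $\beta$ so that $\delta^{-\beta}\ge C_1$ and $(p/\delta)^\beta\ge Q_1^2Q_2$. Then Lemma \ref{lem:accumulate} applies and gives \eqref{eq:main}.
\end{proof}

An explicit mesh is easy to write down. For an integer $N_0\ge2$, the \textbf{graded mesh} consists of $0$, $T$ and those of the points
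\begin{equation}\label{eq:mesh}
\frac1{\kappa_\gamma}\Big(\frac j{N_0-j}\Big)^{2p}-\frac1{\kappa_1},\qquad1\le j<N_0,\quad1\le\gamma\le R,
\end{equation}
that lie in $(0,T)$. It has at most $RN_0$ steps. On each step, each summand of $\varphi$ grows by at most $1/N_0$, so $\varepsilon\le R/N_0$.

\begin{corollary}\label{cor:meshes}
Let $c^0,c^*\in\Omega_{\delta_0}$. For all rates and all $T$, the error $\max_n|c^n-c(t_n)|$ is at most
\begin{enumerate}
\item[(a)] $C_pN_0^{-p}$ on the graded mesh;
\item[(b)] $C_p\epsilon^p$ on every mesh with $h_n\le\epsilon\,(t_n+1/\kappa_1)$;
\item[(c)] $C_pT(L+L^{p+1})h^p$ on every mesh with $h_n\le h$, if $|c'|\le L$ and $|c^{(p+1)}|\le L$ on $[0,T]$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma \ref{lem:trap} and Theorem \ref{th:structure}, the exact and the numerical solution both stay in $\Omega_\delta$, with $\delta$ depending only on $\Y$ and $\delta_0$. So the error is bounded by $C_p$ in any case. For fixed $p$ we may therefore drop the smallness conditions in Lemma \ref{lem:accumulate} and Theorem \ref{th:convergence}. The error is at most $C_p\Theta$, and at most $C_p\varepsilon^p$. This proves (a). It also proves (b), because $\chi\le R$ gives $\varepsilon\le R\epsilon$.

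For (c), apply Lemma \ref{lem:resolvent} with $p=1$ to $G=\alpha\,\mathrm{Id}+A(u)$, and let $\alpha\to0$. This gives $\kappa_\gamma|P_\gamma u|\lesssim|A(u)u|=|c'|$, and so $\mu_n\lesssim Lh_n$. With \eqref{eq:mu} and \eqref{eq:defect}, we obtain $\Theta\le C_p(L+L^{p+1})\sum_nh_n^{p+1}$.
\end{proof}

Part (b) covers geometrically growing steps, the kind used for the stiff test in \cite{OT}. Part (c) is B-convergence of order $p$ in the sense of \cite{FSU}, obtained without a one-sided Lipschitz condition. Since \eqref{eq:main} is explicit in $p$, we can also let the order grow.

\begin{corollary}[Work independent of the stiffness]\label{cor:work}
Let $c^*\in\Omega_\delta$, let $c(t)\in\Omega_\delta$ on $[0,T]$, and let $0<\eta<1$. On the graded mesh with
\[
p=\big\lceil\delta^{-\beta}+\log(1/\eta)\big\rceil,\qquad N_0=\big\lceil3R(p/\delta)^\beta\big\rceil,
\]
the error of nPDeC is at most $\eta$ at all mesh points, including $T$. Given the rates and the Radau coefficients, the number of real arithmetic operations and logarithms is bounded by a polynomial in $1/\delta$ and $\log(1/\eta)$ that depends only on $\Y$.
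\end{corollary}
\begin{proof}
The right-hand side of \eqref{eq:main} is at most $\exp(\delta^{-\beta}-p)\le\eta$. There are at most $RN_0$ steps. Each consists of one factorization of size $pI$, $K$ corrections and the test \eqref{eq:test}.
\end{proof}

\begin{remark}
No step is rejected in Theorem \ref{th:convergence}. The theorem and Corollary \ref{cor:work} therefore also hold for the plain Radau IIA method with $K$ simplified Newton iterations. The safeguards are needed for Theorems \ref{th:structure} and \ref{th:stability}, which hold for all step sizes.
\end{remark}

\section{Examples}\label{sec:examples}

The two examples below are analytical. We report no numerical experiments.

\subsection{Competing binding reactions}

Consider
\[
X_1+X_2\rightleftharpoons X_3,\qquad X_1+X_4\rightleftharpoons X_5,\qquad X_3+X_4\rightleftharpoons X_5+X_2 ,
\]
with rate constants that satisfy detailed balance. There are three independent invariants, namely $c_1+c_3+c_5$, $c_2+c_3$ and $c_4+c_5$. The three cycles are the three reversible pairs, and their reaction vectors are linearly dependent. Fix $c^0$ and the equilibrium constants, and multiply the rate constants of each pair by an arbitrary positive factor. The set of fast reactions, and hence the slow manifold, then depends on these factors and changes with time. Nevertheless, the graded mesh with at most $3N_0$ steps gives the error $C_pN_0^{-p}$, with one constant for all factors and all $T$.

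\subsection{A nearly irreversible oscillator}

The dependence on $\delta$ in Theorem \ref{th:regularity} reflects real dynamics. For small $s>0$, consider
\[
X_1+X_2\rightleftharpoons2X_2,\qquad X_2+X_3\rightleftharpoons2X_3,\qquad X_3\rightleftharpoons X_4 ,
\]
with forward constants $s,1,1$ and backward constants $s,s,s$. This network is detailed balanced at $c^*=(s,s,1,1/s)$. We take $c^0=(1/s,2,1,1)$.

While $(c_2,c_3)$ stays in a fixed compact subset of the open quadrant, the derivatives $c_1'$ and $c_4'$ are bounded uniformly in $s$. The pair $(c_2,c_3)$ then solves the Lotka--Volterra system
\[
c_2'=c_2(1-c_3),\qquad c_3'=c_3(c_2-1)
\]
up to terms of size $s(1+t)$. The first integral $c_2-\log c_2+c_3-\log c_3$ therefore changes by at most a multiple of $s(t+t^2)$. Up to the time $T=as^{-1/2}$, with a small absolute constant $a$, the pair stays in a thin annulus around a periodic orbit. There its angular velocity about $(1,1)$ is bounded below.

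On $[0,T]$ we can take $\delta=s/2$. So the solution performs at least a constant times $\delta^{-1/2}$ oscillations of fixed amplitude. A piecewise polynomial that approximates $c_2$ uniformly to a small fixed tolerance needs a comparable number of coefficients. In the irreversible limit the oscillation never stops, and no bound on $\int_0^T|c'|\,dt$ can be uniform in $T$.

\section{Summary and Outlook}\label{sec:summary}

For complex balanced networks, a fixed number of linear solves per step is enough to combine arbitrary order with positivity, all conservation laws, free-energy dissipation and global stability. The error and the total work are independent of the reaction rates and of the final time.

The results have limits. The scheme needs a balanced equilibrium and a cycle decomposition, and the test \eqref{eq:test} can make it discontinuous in the data. The constants depend on the network, and we have not made the exponent $\beta$ or the value of $\delta$ in Lemma \ref{lem:trap} explicit. Vanishing initial data and irreversible systems, such as the Robertson problem, are not covered. The oscillator above shows that an extension to these cases needs further hypotheses on the network, and finding the right ones seems the most important next step. It would also be useful to replace the graded mesh by a step size control based on $\sigma$, and to couple the scheme with transport.

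\appendix
\section{Proof of Lemma \ref{lem:affine}}\label{app:affine}

The construction is that of \cite{OpenAI}; see also \cite{PDZ}. We consider finite families of functions $r\cdot x+\alpha(\varrho)$ on $\R^d_{>0}$, and use three terms.
\begin{itemize}
\item A member is \emph{active} at $q\in\R^d$ if it is minimal at $x=\varrho_n^{q_n}$ along some sequences $\varrho_n\to0$ and $q_n\to q$.
\item The family is \emph{good} at $q$ if $|r-q|_\infty<E(r)$ for every member that is active at $q$.
\item The family is \emph{based at} $a$ if all slopes satisfy $r\ge a\one$, one slope equals $a\one$, and all offsets are $O(\varrho^{a+\eta})$ for some $\eta>0$.
\end{itemize}
In this appendix, $O(\cdot)$ and $o(\cdot)$ refer to $\varrho\to0$. A diagonal argument shows that the set on which a given member is active is closed. Hence the set on which a family is good is open. If a family is based at $a$, its minimum equals
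\begin{equation}\label{eq:based}
a|x|_1+O(\varrho^{a+\eta}),\qquad\text{uniformly in }x>0 .
\end{equation}

We prove by induction on $d\ge1$ that, for all $a$, $b$ and $E$, there is a family that is based at $a$ and good on $[a,b]^d$. The case $d=I$, $a=-1$, $b=1$ gives the lemma by compactness. If $a>b$, the single function $a|x|_1$ suffices, so we assume $a\le b$.

\emph{Step 1: a family for points with $\min_iq_i=t$.} Fix $t\in[a,b]$. We define one group of functions for each nonempty set $\mathcal J\subset\{1,\dots,d\}$, in decreasing order of $k=|\mathcal J|$. For $k=d$, the group consists of the single function $t|x|_1$.

For $k<d$, choose $\sigma_k>0$ smaller than $E(r)$ for all slopes $r$ of the groups with $|\mathcal J|=k+1$, and smaller than $\sigma_{k+1}$ if $k+1<d$. By induction, there is a family in the variables outside $\mathcal J$ that is based at $t+\sigma_k$ and good on $[t+\sigma_k,b]^{d-k}$. Its tolerance is $E$, with the entries in $\mathcal J$ fixed at $t$. We add $t\sum_{i\in\mathcal J}x_i-\varrho^{t+\sigma_k}$ to each of its members. By \eqref{eq:based}, the minimum of the resulting group is
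\[
t|x|_1+\sigma_k\sum_{j\notin\mathcal J}x_j-(1+o(1))\varrho^{t+\sigma_k}.
\]
The union $\mathcal F_t$ of all groups is based at $t$, with some exponent $\eta_t>0$.

Let a member of group $\mathcal J$, with slope $r$, be active at a point $q\in[t,b]^d$ with $\min_iq_i=t$. If $k<d$, comparison with $t|x|_1$ gives $q_j\ge t+\sigma_k$ for all $j\notin\mathcal J$. The induction hypothesis then gives $|r_j-q_j|<E(r)$ for these $j$.

Now let $i\in\mathcal J$, so that $r_i=t$. If $k=1$, then $q_i=t$, because all other coordinates exceed $t$. Let $k\ge2$, and suppose that $q_i>t+\sigma_{k-1}$. The group $\mathcal J\setminus\{i\}$ then has the minimum $t|x|_1-(1+o(1))\varrho^{t+\sigma_{k-1}}$, which is smaller than that of the group $\mathcal J$. This contradiction shows that $0\le q_i-t\le\sigma_{k-1}<E(r)$. So $\mathcal F_t$ is good at $q$.

\emph{Step 2: gluing.} By openness and compactness, there is $\rho_t\in(0,\eta_t)$ such that $\mathcal F_t$ is good at all $q\in[a,b]^d$ with $|\min_iq_i-t|\le\rho_t$. For $t>a$, we also require $\rho_t<t-a$. Choose a minimal cover of $[a,b]$ by intervals $(t_j-\rho_{t_j},t_j+\rho_{t_j})$ with $a=t_1<\dots<t_m$. For $j<m$, choose $s_j\in(t_j,t_{j+1})$ in the overlap of the $j$-th and the $(j+1)$-st interval, and add $\varrho^{s_j}$ to all members of $\mathcal F_{t_j}$. The union of these $m$ families is based at $a$.

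By \eqref{eq:based}, the minimum of the $(j+1)$-st family minus that of the $j$-th family is
\[
(t_{j+1}-t_j)|x|_1-(1+o(1))\varrho^{s_j}.
\]
Along the sequences considered, $|x|_1=\varrho^{\min_iq_i+o(1)}$. A member of the $j$-th family can therefore be active at $q\in[a,b]^d$ only if $s_{j-1}\le\min_iq_i\le s_j$, where $s_0=a$ and $s_m=b$. The family $\mathcal F_{t_j}$ is good at such points, so the union is good on $[a,b]^d$. \qed

\begin{thebibliography}{99}\small
\bibitem{Abgrall} R. Abgrall. High order schemes for hyperbolic problems using globally continuous approximation and avoiding mass matrices. \emph{J. Sci. Comput.} 73, 2017.
\bibitem{BIM} S. Blanes, A. Iserles, S. Macnamara. Positivity-preserving methods for ordinary differential equations. arXiv:2102.08242.
\bibitem{BC} C. Bolley, M. Crouzeix. Conservation de la positivit\'e lors de la discr\'etisation des probl\`emes d'\'evolution paraboliques. \emph{RAIRO Anal. Num\'er.} 12, 1978.
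\bibitem{BBKS} J. Bruggeman, H. Burchard, B. W. Kooi, B. Sommeijer. A second-order, unconditionally positive, mass-conserving integration scheme for biochemical systems. \emph{Appl. Numer. Math.} 57, 2007.
\bibitem{BDM} H. Burchard, E. Deleersnijder, A. Meister. A high-order conservative Patankar-type discretisation for stiff systems of production--destruction equations. \emph{Appl. Numer. Math.} 47, 2003.
\bibitem{CDL} S. Clain, S. Diot, R. Loub\`ere. A high-order finite volume method for systems of conservation laws: Multi-dimensional Optimal Order Detection (MOOD). \emph{J. Comput. Phys.} 230, 2011.
\bibitem{Craciun} G. Craciun. Toric differential inclusions and a proof of the global attractor conjecture. arXiv:1501.02860.
\bibitem{DGR} A. Dutt, L. Greengard, V. Rokhlin. Spectral deferred correction methods for ordinary differential equations. \emph{BIT} 40, 2000.
\bibitem{FSU} R. Frank, J. Schneid, C. W. Ueberhuber. The concept of B-convergence. \emph{SIAM J. Numer. Anal.} 18, 1981.
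\bibitem{HLR} E. Hairer, C. Lubich, M. Roche. Error of Runge--Kutta methods for stiff problems studied via differential algebraic equations. \emph{BIT} 28, 1988.
\bibitem{HW} E. Hairer, G. Wanner. \emph{Solving Ordinary Differential Equations II}. Second edition, Springer, 1996.
\bibitem{HJ} F. Horn, R. Jackson. General mass action kinetics. \emph{Arch. Rational Mech. Anal.} 47, 1972.
\bibitem{IKM} T. Izgin, S. Kopecz, A. Meister. On Lyapunov stability of positive and conservative time integrators and application to second order modified Patankar--Runge--Kutta schemes. arXiv:2202.01099.
\bibitem{IKMnl} T. Izgin, S. Kopecz, A. Meister. A stability analysis of modified Patankar--Runge--Kutta methods for a nonlinear production--destruction system. arXiv:2210.11845.
\bibitem{IO} T. Izgin, P. \"Offner. A study of the local dynamics of modified Patankar DeC and higher order modified Patankar--RK methods. arXiv:2206.07371.
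\bibitem{IRS} T. Izgin, H. Ranocha, C.-W. Shu. A positivity-preserving relaxation algorithm. arXiv:2604.02308.
\bibitem{KM} S. Kopecz, A. Meister. On order conditions for modified Patankar--Runge--Kutta schemes. \emph{Appl. Numer. Math.} 123, 2018.
\bibitem{Linss} T. Lin\ss. \emph{Layer-Adapted Meshes for Reaction-Convection-Diffusion Problems}. Springer, 2010.
\bibitem{LWW} C. Liu, C. Wang, Y. Wang. On a positive-preserving, energy-stable numerical scheme to mass-action kinetics with detailed balance. arXiv:2402.03731.
\bibitem{LNWH} H. Lv, C. Ni, M. Wang, S. He. Global convergence of detailed balanced mass action systems. arXiv:2610.30808.
\bibitem{GeCo} A. Martiradonna, G. Colonna, F. Diele. GeCo: Geometric Conservative nonstandard schemes for biochemical systems. \emph{Appl. Numer. Math.} 155, 2020.
\bibitem{Mielke} A. Mielke. A gradient structure for reaction--diffusion systems and for energy-drift-diffusion systems. \emph{Nonlinearity} 24, 2011.
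\bibitem{MPS} A. Mielke, M. A. Peletier, A. Stephan. EDP-convergence for nonlinear fast--slow reaction systems with detailed balance. \emph{Nonlinearity} 34, 2021.
\bibitem{OT} P. \"Offner, D. Torlo. Arbitrary high-order, conservative and positivity preserving Patankar-type deferred correction schemes. \emph{Appl. Numer. Math.} 153, 2020. arXiv:1905.09237.
\bibitem{OpenAI} OpenAI. Boundedness and persistence of weakly reversible mass-action systems. Preprint, 25 September 2026, \texttt{github.com/openai/math}.
\bibitem{PDZ} S. Peng, C. Deng, Y. Zou, et al. Weakly reversible stochastic mass-action systems are positive recurrent. arXiv:2611.36789.
\bibitem{SS} D. Sch\"otzau, C. Schwab. Time discretization of parabolic problems by the $hp$-version of the discontinuous Galerkin finite element method. \emph{SIAM J. Numer. Anal.} 38, 2000.
\bibitem{Stewart} G. W. Stewart. On scaled projections and pseudoinverses. \emph{Linear Algebra Appl.} 112, 1989.
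\bibitem{Todd} M. J. Todd. A Dantzig--Wolfe-like variant of Karmarkar's interior-point linear programming algorithm. \emph{Oper. Res.} 38, 1990.
\bibitem{TOR} D. Torlo, P. \"Offner, H. Ranocha. Issues with positivity-preserving Patankar-type schemes. arXiv:2108.07347.
\end{thebibliography}

\end{document}
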